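\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\sfv}{\mathsf v}
\newcommand{\sfV}{\mathsf V}
\newcommand{\cala}{\mathcal A}
\newcommand{\calc}{\mathcal C}
\newcommand{\calg}{\mathcal G}
\newcommand{\calt}{\mathcal T}
\newcommand{\calx}{\mathcal X}
\newcommand{\calz}{\mathcal Z}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Optimal integrability in the measure equivalence rigidity\\ of right-angled Artin groups}
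\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a non-cyclic right-angled Artin group with $|\Out(G)|<+\infty$, and let $H$ be a finitely generated group with bounded finite subgroups. We prove that $H$ is quasi-isometric to $G$ if and only if there is a measure equivalence coupling whose cocycle towards $G$ is $L^{1/2}$-integrable, if and only if there is one for which both cocycles are bounded. Horbez and Huang had obtained a quasi-isometry from $L^1$-integrability. The exponent $1/2$ is optimal, and we determine exactly which concave integrability conditions force a quasi-isometry. If $H$ is only countable, we show that $L^1$ is optimal.

The assumption on $\Out(G)$ cannot be dropped, even for torsion-free groups and two-sided integrability. We exhibit a right-angled Artin group which, for every finite $p$, is $L^p$-measure equivalent to a finitely generated torsion-free group that is not finitely presented.
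\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Following Gromov \cite{Gro}, a \emph{measure equivalence coupling} between countable groups $G$ and $H$ is a standard measure space $(\Omega,\mu)$ carrying commuting free measure-preserving actions of $G$ and $H$, each with a fundamental domain of finite positive measure. A fundamental domain $X_G$ for $G$ determines a cocycle $c:H\times X_G\to G$ by the condition $c(h,x)hx\in X_G$. It also determines a measure-preserving action $h\cdot x=c(h,x)hx$ of $H$ on $X_G$. A coupling alone retains little of the geometry of the groups. Much more is retained when the word length of the cocycle is integrable, as shown by Bader--Furman--Sauer \cite{BFS} and by Austin and Bowen \cite{Aus}.

We use the finer scale of Delabie--Koivisto--Le Ma\^itre--Tessera \cite{DKLMT}. A \emph{gauge} is a non-zero continuous concave non-decreasing function $\varphi:[0,+\infty)\to[0,+\infty)$ with $\varphi(0)=0$. When $G$ is finitely generated, $\Omega$ is a \emph{$(\varphi,L^0)$-coupling from $H$ to $G$} if $X_G$ can be chosen so that
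\[\int_{X_G}\varphi(|c(h,x)|)\,d\mu(x)<+\infty\qquad\text{for every }h\in H.\]
Gauges are subadditive, so it is enough to check this on generators. We write $L^p$ for $\varphi(t)=t^p$. When $H$ is finitely generated too, an \emph{$(L^p,L^{p'})$-coupling from $H$ to $G$} is one for which the cocycle towards $G$ is $L^p$ and the cocycle towards $H$ is $L^{p'}$, where $p,p'\le\infty$.

The right-angled Artin group $G_\Gamma$ is generated by the vertices of a finite simplicial graph $\Gamma$, subject to the commutation of adjacent vertices. A group has \emph{bounded finite subgroups} if the orders of its finite subgroups are bounded. Our starting point is the main theorem of Horbez and Huang \cite[Theorem~1]{HH}:

\begin{quote}\itshape
If $G$ is a right-angled Artin group with $|\Out(G)|<+\infty$, then every countable group with bounded finite subgroups that has an $(L^1,L^0)$-coupling to $G$ is finitely generated and quasi-isometric to $G$.
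\end{quote}

This raises two questions: how much integrability is needed, and whether the assumption on $\Out(G)$ is needed. We answer both.

\subsection{The optimal integrability condition}

Our main theorem lowers the exponent from $1$ to $1/2$, and turns the implication into an equivalence.

\begin{theointro}\label{thm:main}
Let $G$ be a non-cyclic right-angled Artin group with $|\Out(G)|<+\infty$, and let $H$ be a finitely generated group with bounded finite subgroups. Let $\varphi$ be a gauge such that
\begin{equation}\label{eq:test}
\int_1^{+\infty}\frac{\varphi(t)}{t^{3/2}}\,dt=+\infty,
\end{equation}
for instance $\varphi(t)=t^{1/2}$. Then the following assertions are equivalent.
\begin{enumerate}
\item There is a $(\varphi,L^0)$-coupling from $H$ to $G$.
\item The groups $H$ and $G$ are quasi-isometric.
\item There is an $(L^\infty,L^\infty)$-coupling from $H$ to $G$.
\end{enumerate}
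\end{theointro}

The implication $2\Rightarrow3$ is not formal, since quasi-isometric groups need not be measure equivalent. It strengthens the conclusion of the theorem of Horbez and Huang: every group covered by that theorem has a coupling with $G$ that is bounded in both directions. The consequences they draw from the existence of a quasi-isometry, namely cubulation and commensurability \cite[Corollaries~2 and~3]{HH}, now hold under Assertion~1 when $H$ is finitely generated.

Neither \eqref{eq:test} nor the finite generation of $H$ can be dispensed with.

\begin{theointro}\label{thm:sharp}
Let $G$ be a non-trivial right-angled Artin group, and let $\varphi$ be a gauge.
\begin{enumerate}
\item If \eqref{eq:test} fails, there is a right-angled Artin group which has a $(\varphi,L^0)$-coupling to $G$ and is not quasi-isometric to $G$.
\item If $\varphi(t)/t\to0$ as $t\to+\infty$, there is a countable torsion-free group which has a $(\varphi,L^0)$-coupling to $G$ and is not finitely generated.
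\end{enumerate}
\end{theointro}

A gauge is either sublinear or comparable to $t$ at infinity. So for $G$ as in Theorem~\ref{thm:main}, the picture is complete. Rigidity among finitely generated groups with bounded finite subgroups holds exactly under \eqref{eq:test}. Among countable ones, it holds exactly under $L^1$-integrability. Our method also covers the exponents below the threshold.

\begin{corintro}\label{cor:range}
Let $G$ and $H$ be as in Theorem~\ref{thm:main}, and assume that there is an $(L^p,L^0)$-coupling from $H$ to $G$ with $0<p<1/2$. Then $H$ is finitely presented. It acts cocompactly on the right-angled building of $G$, and the stabilizers of standard lines are finitely generated and virtually nilpotent, with growth of degree less than $1/p$.
\end{corintro}

The threshold in Theorem~\ref{thm:main} is that of couplings from $\Z^2$ to $\Z$. For these, the exponent was found in \cite{DKLMT}, and Correia \cite{Cor} proved that it is not attained. Finer results for amenable groups appear in \cite{Jiao,Tail,Span}, and we claim no new result about amenable groups. Escalier and Horbez \cite{EH} transfer such thresholds between vertex groups and graph products, when \emph{both} groups are graph products. In Theorem~\ref{thm:main}, no such structure is assumed on $H$.

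\subsection{Infinite outer automorphism groups}

With one-sided integrability, rigidity fails for a simple reason when $\Out(G)$ is infinite: there is an $(L^1,L^0)$-coupling from $\Z$ to $\Z^2$ \cite{DKLMT}. The statement one would hope for is therefore two-sided. It says that a finitely generated group with bounded finite subgroups which has an $(L^1,L^1)$-coupling to an arbitrary right-angled Artin group $G$ is quasi-isometric to $G$. This is true when $G$ is abelian \cite{Aus}. We show that it is false in general.

\begin{theointro}\label{thm:counter}
Let $A$ be the right-angled Artin group of the hexagon, and let $G=\Z^2\times A$. For every $p<+\infty$, there is a finitely generated torsion-free group $H$ which has an $(L^\infty,L^p)$-coupling to $G$ and is not finitely presented. In particular, $H$ is not quasi-isometric to any right-angled Artin group.
\end{theointro}

Notice that $\Out(A)$ is finite. Finite presentability was known not to be preserved by $L^1$-measure equivalence, through a coupling between a lamplighter group and a solvable Baumslag--Solitar group \cite{DKLMT}. We do not know whether the two-sided statement holds for all right-angled Artin groups without transvections.

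\subsection{Discussion of the proofs}

Horbez and Huang show, with no integrability assumption, that $H$ acts on the right-angled building of $G$. They use $L^1$-integrability to prove that the stabilizers of standard lines are virtually cyclic. The delicate part is to exclude infinitely generated stabilizers such as $\Z[1/2]$. By Theorem~\ref{thm:sharp}(2), no weaker integrability condition can do this, so we argue differently.

\medskip\noindent\textbf{Step 1: Finite generation of stabilizers.}
We project a Cayley graph of $H$ onto each parallelism class of standard lines. The projection is connected, and a counting argument in the coupling shows that it is locally finite. Hence line stabilizers are finitely generated as soon as $H$ is. The actions on these projections are the factor actions of Huang--Kleiner \cite{HK}.

\medskip\noindent\textbf{Step 2: Growth.}
A truncated form of Bowen's growth argument \cite[Appendix~B]{Aus} shows that, under \eqref{eq:test}, these stabilizers are virtually cyclic.

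\medskip\noindent\textbf{Step 3: Reordering the lines.}
We reorder every standard line according to its projected graph. This gives a quasi-isometry. Doing it at random, in an $H$-invariant way, gives a bounded coupling. The freedom to reorder lines independently goes back to Haglund--Paulin \cite{HP}; see also \cite{HK}.

\medskip
The group in Theorem~\ref{thm:counter} behaves like a non-uniform lattice. It acts on a locally finite graph with stabilizers isomorphic to $\Z^2$, and these act on the Euclidean plane as lattices whose covolume decays along a cusp. Finer and finer plane lattices thus replace the growing finite stabilizers usually seen in a cusp. An irrational rotation makes the group finitely generated. The use of such rotations comes from Leary--Minasyan \cite{LM}, and Hughes \cite{Hug} built further lattices from them. The metabelian group from which we start also appears in work of Le Boudec \cite{LB}. Our height function is inspired by Bestvina--Brady \cite{BB}, and by the systems of states of Jankiewicz--Norin--Wise \cite{JNW}.

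\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and states the two rigidity results that we quote. Section~\ref{sec:lines} carries out Steps~1 and~2, and proves Corollary~\ref{cor:range}. Section~\ref{sec:main} carries out Step~3 and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:sharp} and~\ref{thm:counter} are proved in Sections~\ref{sec:sharp} and~\ref{sec:counter}.

\section{Preliminaries on right-angled Artin groups}\label{sec:prelim}

\subsection{Standard lines and flat-preserving bijections}

Let $G=G_\Gamma$, with the word metric $d$ of its standard generators. When $G$ is regarded as a set, we call its elements \emph{chambers}. A \emph{standard flat} is a left coset of the subgroup generated by a clique of $\Gamma$. The cosets $g\langle v\rangle$ with $v\in V\Gamma$ are the \emph{standard lines} of \emph{type} $v$. Two lines $g\langle v\rangle$ and $g'\langle v\rangle$ are \emph{parallel} if $gvg^{-1}=g'vg'^{-1}$. Let $\sfV$ be the set of parallelism classes, and let $\tau_0:\sfV\to V\Gamma$ be the type map. A line in the class $\sfv$ is a \emph{$\sfv$-line}.

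Remove from the Cayley graph all edges of $\sfv$-lines. Let $Z_\sfv$ be the set of components of what remains, and let $\pi_\sfv:G\to Z_\sfv$ be the natural map. In the universal cover of the Salvetti complex, the removed edges are dual to a bi-infinite sequence of disjoint hyperplanes, which every $\sfv$-line crosses in order. So $\pi_\sfv$ is bijective on every $\sfv$-line and constant on every other standard line. We identify $Z_\sfv$ with $\Z$ so that $\pi_\sfv(1)=0$ and the generator moves along each $\sfv$-line by $+1$. Counting hyperplanes gives
\begin{equation}\label{eq:dist}
d(x,y)=\sum_{\sfv\in\sfV}|\pi_\sfv(x)-\pi_\sfv(y)|.
\end{equation}

Let $\cala$ be the Polish group of bijections $f$ of $G$ such that $f$ and $f^{-1}$ map standard flats onto standard flats. Its elements preserve standard lines and parallelism \cite[Section~2.3]{HH}. Hence $\cala$ acts on $\sfV$ and on $\bigsqcup_\sfv Z_\sfv$. The \emph{local maps} of $f$ are the bijections $f_\sfv:Z_\sfv\to Z_{f\sfv}$ defined by $f_\sfv\circ\pi_\sfv=\pi_{f\sfv}\circ f$. We view $G$ as a subgroup of $\cala$ through left multiplication; its local maps are translations.

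The \emph{right-angled building} $\B$ of $G$ is the cube complex whose vertices are the standard flats and whose cubes are the intervals for inclusion. It is $\mathrm{CAT}(0)$ \cite{Dav}, and $\cala$ acts on it.

\subsection{Changing the action of the generators}

\begin{lemma}\label{lem:normal}
Let $G_\Gamma$ act freely on a set $X$. For every $v\in V\Gamma$, let $J_v$ be a group acting freely on $X$ with the same orbits as $\langle v\rangle$. Assume that the actions of $J_v$ and $J_w$ commute whenever $v$ and $w$ are adjacent. Then the graph product of the groups $J_v$ over $\Gamma$ acts freely on $X$, with the same orbits as $G_\Gamma$.
\end{lemma}

\begin{proof}
Only freeness needs a proof. A non-trivial element of the graph product can be written $j_1\cdots j_n$ with $n\ge1$ and $j_i\in J_{v_i}\setminus\{1\}$, in such a way that any two occurrences of a vertex $v$ among the $v_i$ are separated by a vertex outside the star of $v$. It moves a given point of $X$ in the same way as some element $v_1^{k_1}\cdots v_n^{k_n}$ with all $k_i\ne0$. This element is non-trivial by the normal form theorem \cite{Gre}.
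\end{proof}

The group $\cala$ acts on maps $\sfV\to V\Gamma$ by $f\tau=\tau\circ f^{-1}$. Let $\calt$ be the orbit of $\tau_0$, with the topology of pointwise convergence. A \emph{successor} on $Z_\sfv$ is a permutation with a single orbit. The group $\cala$ acts by conjugation on families $\sigma=(\sigma_\sfv)_{\sfv\in\sfV}$ of successors.

Fix $\tau\in\calt$ and such a family $\sigma$. Given a chamber $x$ and $v\in V\Gamma$, exactly one standard line through $x$ has a class $\sfv$ with $\tau(\sfv)=v$. Let $x*v$ be the chamber of this line whose image in $Z_\sfv$ is $\sigma_\sfv(\pi_\sfv(x))$.

\begin{lemma}\label{lem:star}
This rule defines a simply transitive right action $*=*_{\tau,\sigma}$ of $G$ on the set of chambers. The orbits of the subgroups generated by cliques are the standard flats. For $f\in\cala$, we have $f(x*_{\tau,\sigma}g)=f(x)*_{f\tau,f\sigma}g$.
\end{lemma}

\begin{proof}
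The last formula is clear when $g$ is a generator, so we may assume that $\tau=\tau_0$. The maps $\pi_\sfv$ identify a standard flat with the product of the sets $Z_\sfv$ corresponding to its directions. Each generator of the associated clique acts on a single factor, by $\sigma_\sfv$. These generators therefore commute and act transitively on the flat. Now apply Lemma~\ref{lem:normal} to the action of $G$ by right multiplication.
\end{proof}

\subsection{Two rigidity results}

An action $H\to\cala$ is \emph{cofinite} if it has finite stabilizers and finitely many orbits on chambers. It then has finitely many orbits of pairs formed by a chamber and a standard flat containing it. In particular it has finitely many orbits on $\sfV$, and the stabilizer of a standard flat has finitely many orbits on that flat.

In the next two statements, $G$ is non-cyclic and $|\Out(G)|<+\infty$.

\begin{theo}[{Horbez--Huang \cite[Lemmas~6.6 and~6.8]{HH}}]\label{thm:HH}
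Let $H$ be a countable group with bounded finite subgroups, and let $\Omega$ be a measure equivalence coupling between $G$ and $H$. Then there are a cofinite action $H\to\cala$ and a measurable map $\theta:\Omega\to\cala$ such that $\theta(gh\omega)=g\,\theta(\omega)\,h^{-1}$ for all $g\in G$ and $h\in H$, and almost every $\omega\in\Omega$.
\end{theo}

No integrability is involved here. The cited lemmas concern couplings with the finite extension $G\rtimes\Aut(\Gamma)$. One applies them to the coupling induced from $\Omega$, and restricts $\theta$ to $\Omega$.

\begin{theo}[{Huang \cite[Theorem~4.18]{Hua}; see also \cite[Corollary~10.3]{HH}}]\label{thm:Huang}
Every quasi-isometry of $G$ is at bounded distance from a unique element of $\cala$, with a bound depending only on its constants. Consequently, every finitely generated group quasi-isometric to $G$ has a cofinite action on $G$ by quasi-isometries with uniform constants.
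\end{theo}

\section{Stabilizers of standard lines}\label{sec:lines}

In this section and the next, $G$ is non-cyclic and $|\Out(G)|<+\infty$. Couplings are normalized by $\mu(X_G)=1$.

\subsection{Finite generation}

\begin{de}
A cofinite action $H\to\cala$ is \emph{tame} if for every $\sfv\in\sfV$ and every $z\in Z_\sfv$, the stabilizer $H_z$ has finite orbits on $Z_\sfv$.
\end{de}

The next lemma is essentially \cite[Proposition~8.5]{HH}, which is stated there under an integrability assumption. We give a short direct proof.

\begin{lemma}\label{lem:tame}
The action given by Theorem~\ref{thm:HH} is tame.
\end{lemma}

\begin{proof}
For $z,z'\in Z_\sfv$ and $x\in X_G$, let $D_x(z,z')$ be the distance between $\theta(x)z$ and $\theta(x)z'$ in $Z_{\theta(x)\sfv}=\Z$. As the local maps of elements of $G$ are translations, we have $D_{h\cdot x}(hz,hz')=D_x(z,z')$. Choose $R$ such that $\mu\{x\mid D_x(z,z')\le R\}\ge1/2$. The same inequality then holds with $z'$ replaced by any $z''\in H_zz'$. For each $x$, at most $2R+1$ points $z''\in Z_\sfv$ satisfy $D_x(z,z'')\le R$. Integrating over $x$ gives $|H_zz'|\le4R+2$.
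\end{proof}

\begin{prop}\label{prop:graphs}
Let $H$ be a finitely generated group with a tame action. There is an $H$-invariant family of connected locally finite graphs $\calz_\sfv$, with vertex sets $Z_\sfv$, for which the following hold.
\begin{enumerate}
\item The stabilizer $H_\ell$ of any $\sfv$-line $\ell$ is finitely generated and quasi-isometric to $\calz_\sfv$.
\item Let $\calx$ be the graph in which two chambers are adjacent when they lie on a common $\sfv$-line, for some $\sfv$, and have adjacent images in $\calz_\sfv$. Then $H$ is quasi-isometric to $\calx$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be a finite generating set of $H$. Choose a finite connected subgraph $F$ of the Cayley graph of $G$ which meets every $H$-orbit of chambers, and contains the chambers $1$ and $s(1)$ for all $s\in S$. The $H$-translates of $F$ form a connected graph $\calx_0$ on the set of all chambers. It has finitely many $H$-orbits of edges, and each edge joins two chambers of a standard line.

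Define the edges of $\calz_\sfv$ to be the images under $\pi_\sfv$ of the edges of $\calx_0$ that lie on $\sfv$-lines. The map $\pi_\sfv$ collapses all other edges of $\calx_0$, so $\calz_\sfv$ is connected. The oriented edges of $\bigsqcup_\sfv\calz_\sfv$ form finitely many $H$-orbits. Two of them that start at $z$ and are in the same $H$-orbit are in the same $H_z$-orbit. By tameness, $\calz_\sfv$ is locally finite.

The map $\pi_\sfv$ is an $H_\ell$-equivariant bijection from $\ell$ to $Z_\sfv$. So $H_\ell$ acts on $\calz_\sfv$ with finite stabilizers and finitely many orbits. Likewise, $\calx$ is connected and locally finite, and $H$ acts on it with finite stabilizers and finitely many orbits. Both assertions follow from the \v{S}varc--Milnor lemma.
\end{proof}

\subsection{Growth}

Let $H$ be a group with bounded finite subgroups and a finite symmetric generating set $S$. Fix a coupling between $G$ and $H$, any fundamental domain $X_G$, and the associated cocycle $c$. Let $H$ act as in Theorem~\ref{thm:HH}. For $R\ge1$, set
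\[\delta_R(h)=\int_{X_G}\min\big(|c(h,x)|,R\big)\,d\mu(x).\]
By the cocycle relation, $\delta_R(hh')\le\delta_R(h)+\delta_R(h')$. By Lemma~\ref{lem:tame} and Proposition~\ref{prop:graphs}, the stabilizer $J$ of any standard line $\ell$ is finitely generated. Let $B_J(n)$ be its ball of radius $n$ for some word metric.

\begin{prop}\label{prop:growth}
Assume that there are real numbers $a>0$ and $k\ge1$ such that $|B_J(n)|\ge an^k$ for all $n$. Then there is $\kappa>0$ such that $\sum_{s\in S}\delta_R(s)\ge\kappa R^{1-1/k}$ for all $R\ge1$.
\end{prop}

\begin{proof}
Fix $y\in\ell$ and let $m=|H_y|$. Choose $K$ such that $X'=\{x\in X_G\mid|\theta(x)y|\le K\}$ has measure at least $3/4$. For $j\in J$, let
\[E_j=\{x\in X_G\mid j\cdot x\in X'\text{ and }|c(j,x)|\le R\}.\]
The equivariance of $\theta$ gives $\theta(x)j^{-1}y=c(j,x)^{-1}\,\theta(j\cdot x)y$. So if $x\in E_j$, the chamber $\theta(x)j^{-1}y$ has length at most $R+K$. It also lies on the standard line $\theta(x)\ell$, which is a geodesic and has at most $2R+2K+1$ such chambers. Hence almost every $x$ belongs to at most $m(2R+2K+1)$ of the sets $E_j$.

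Choose an integer $n\le C_1R^{1/k}$, with $C_1$ independent of $R$, such that $|B_J(n)|\ge4m(2R+2K+1)$. Then $\mu(E_j)\le1/4$ for some $j\in B_J(n)$. For this $j$ we have $\mu\{|c(j,\cdot)|>R\}\ge1/2$, so $\delta_R(j)\ge R/2$. On the other hand, $j$ is a product of at most $C_2n$ elements of $S$, where $C_2$ depends only on the generators of $J$. Thus $R/2\le C_1C_2R^{1/k}\sum_{s\in S}\delta_R(s)$.
\end{proof}

\begin{cor}\label{cor:cyclic}
If $c$ is $\varphi$-integrable for a gauge $\varphi$ satisfying \eqref{eq:test}, then the stabilizer of every standard line is virtually cyclic.
\end{cor}

\begin{proof}
Suppose that $J$ is not virtually cyclic. Then its growth is at least quadratic \cite[Corollary~3.5]{Mann}. Let $\psi(t)=\sum_{s\in S}\mu\{|c(s,\cdot)|>t\}$. By Proposition~\ref{prop:growth}, we have $\int_0^R\psi\ge\kappa\sqrt R$ for all $R\ge1$. So $\int_0^R\psi\ge\int_0^Ru$ for all $R>0$, where $u(t)=\frac\kappa2t^{-1/2}\mathbf 1_{[1,+\infty)}(t)$.

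The derivative $\varphi'$ is non-negative and non-increasing, so it is an integral of indicator functions of intervals $(0,R)$ with $R\le+\infty$. Using Tonelli's theorem, we get
\[\sum_{s\in S}\int_{X_G}\varphi(|c(s,x)|)\,d\mu(x)=\int_0^{+\infty}\varphi'\psi\ \ge\int_0^{+\infty}\varphi'u=\frac\kappa4\int_1^{+\infty}\frac{\varphi(t)-\varphi(1)}{t^{3/2}}\,dt=+\infty,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The function $R^{p-1}\min(|c(s,\cdot)|,R)$ is bounded by $|c(s,\cdot)|^p$, and tends to $0$ as $R\to+\infty$. By dominated convergence, $\delta_R(s)=o(R^{1-p})$. Proposition~\ref{prop:growth} with $k=1/p$ then shows that $\liminf_n n^{-1/p}|B_J(n)|=0$. By Gromov's theorem, in the form given in \cite{DW}, the group $J$ is virtually nilpotent, and its degree of growth is less than $1/p$.

The action on $\B$ is cocompact because it is cofinite. The stabilizer of a standard flat acts properly and cocompactly on a product of graphs $\calz_\sfv$. It therefore has polynomial growth, and is finitely presented. The stabilizer of a cube of $\B$ has finite index in that of its smallest vertex. As $\B$ is simply connected, $H$ is finitely presented \cite{Bro}.
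\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{An invariant measure on types}

The group $H$ need not preserve the types of standard lines. To build a coupling, we will choose the types at random.

\begin{lemma}\label{lem:types}
The space $\calt$ is compact and carries an $\cala$-invariant probability measure.
\end{lemma}

\begin{proof}
Let $\cala_1$ be the stabilizer of the chamber $1$, so that $\cala=\cala_1G$. The local maps of elements of $\cala_1$ are permutations of $\Z$ that fix $0$.

Conversely, let $\phi=(\phi_\sfv)_{\sfv\in\sfV}$ be any family of such permutations, and let $\sigma_\sfv(z)=\phi_\sfv^{-1}(\phi_\sfv(z)+1)$. By Lemma~\ref{lem:star}, the map $g\mapsto1*_{\tau_0,\sigma}g$ belongs to $\cala_1$ and fixes $\tau_0$. Let $a_\phi$ be its inverse. The local map of $a_\phi$ at $\sfv$ fixes $0$ and conjugates $\sigma_\sfv$ to $z\mapsto z+1$, so it equals $\phi_\sfv$. For each $g$, the chamber $1*g$ is determined by finitely many values of the maps $\phi_\sfv^{\pm1}$. So $a_\phi$ depends continuously on $\phi$.

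For $m\ge0$, let $K_m$ be the closed subgroup of $\cala_1$ formed by the elements whose local maps are all supported in $[-m,m]$. By \eqref{eq:dist}, we have $d(1,fx)\le(m+1)d(1,x)$ for $f\in K_m$. So $K_m$ has finite orbits, and is compact.

Let $f\in\cala_1$, and let $\phi$ be its family of local maps. Then $fa_\phi^{-1}\in K_0$. This has two consequences. First, as $G$ and $a_\phi$ fix $\tau_0$, the group $K_0$ is transitive on $\calt$. So $\calt$ is compact and has a unique $K_0$-invariant probability measure $\nu$. Second, approximating $\phi$ by families supported in $[-m,m]$ shows that $\bigcup_mK_m$ is dense in $\cala_1$. The compact group $K_m$ preserves some probability measure on $\calt$, and this must be $\nu$ because $K_0\subseteq K_m$. As the action of $\cala$ on $\calt$ is continuous, $\nu$ is $\cala_1$-invariant.

It remains to prove that $\nu$ is $G$-invariant. The elements of $\cala$ whose local maps are all translations form a locally compact group $\mathcal L=K_0G$, in which $G$ is a cocompact lattice. Push the invariant probability measure of $\mathcal L/G$ forward under $fG\mapsto f\tau_0$. The result is $\mathcal L$-invariant, hence equal to $\nu$.
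\end{proof}

\subsection{From virtually cyclic stabilizers to a bounded coupling}

\begin{prop}\label{prop:straighten}
Let $H$ be a finitely generated group with a tame action in which the stabilizers of standard lines are virtually cyclic. Then $H$ is quasi-isometric to $G$, and there is an $(L^\infty,L^\infty)$-coupling from $H$ to $G$.
\end{prop}

\begin{proof}
Let $\calz_\sfv$ and $\calx$ be as in Proposition~\ref{prop:graphs}. Let $\sfv$ range over representatives of the finitely many $H$-orbits in $\sfV$. Choose an infinite cyclic subgroup $\langle t\rangle$ of finite index in the stabilizer of some $\sfv$-line. It acts freely on $Z_\sfv$ with finitely many orbits, represented by $z_0,\dots,z_{m-1}$. The map $t^kz_i\mapsto km+i$ is a bi-Lipschitz bijection from $\calz_\sfv$ to $\Z$. Pulling back the translation by $1$ gives a successor $\sigma^0$ that commutes with $t$.

Let $\Sigma_\sfv$ be the set of conjugates of $\sigma^0$ by the locally compact group $\Aut(\calz_\sfv)$. As $\langle t\rangle$ is a cocompact lattice in this group and centralizes $\sigma^0$, the set $\Sigma_\sfv$ carries an $\Aut(\calz_\sfv)$-invariant probability measure. The stabilizer of $\sfv$ in $H$ acts by automorphisms of $\calz_\sfv$. So we can transport $\Sigma_\sfv$ and its measure to the whole $H$-orbit of $\sfv$ without ambiguity. The product $\Sigma=\prod_{\sfv\in\sfV}\Sigma_\sfv$ then carries an $H$-invariant probability measure.

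There is a constant $L$ such that $k\mapsto\sigma_\sfv^k(z)$ is an $L$-bi-Lipschitz bijection from $\Z$ to $\calz_\sfv$, for all $\sigma\in\Sigma$, $\sfv\in\sfV$ and $z\in Z_\sfv$. Fix $(\tau,\sigma)\in\calt\times\Sigma$. Then $x$ and $x*v$ are at distance at most $L$ in $\calx$. Conversely, every edge of $\calx$ joins some $x$ to some $x*v^k$ with $|k|\le L$. By Lemma~\ref{lem:star}, every orbit map $g\mapsto x*g$ is an $L$-bi-Lipschitz bijection from $G$ to $\calx$. Hence $H$ is quasi-isometric to $G$.

Let $W$ be a standard probability space with a free measure-preserving $H$-action. Equip
\[\Omega=\{\text{chambers}\}\times\calt\times\Sigma\times W\]
with the product of the counting measure and the three probability measures. Let $H$ act diagonally, and let $G$ act by
\[g(x,\tau,\sigma,w)=(x*_{\tau,\sigma}g^{-1},\tau,\sigma,w).\]
By Lemmas~\ref{lem:star} and~\ref{lem:types}, these are commuting free measure-preserving actions. The set $\{x=1\}$ is a fundamental domain for $G$. As the action on chambers is cofinite, $H$ has a fundamental domain on which $x$ takes finitely many values. The cocycle towards $G$ is bounded because the orbit maps of $*$ are uniformly bi-Lipschitz. The cocycle towards $H$ is bounded because a generator of $G$ moves $x$ by at most $L$ in $\calx$, and $H$ acts properly on $\calx$.
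\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume Assertion~1. The action given by Theorem~\ref{thm:HH} is tame by Lemma~\ref{lem:tame}, and its line stabilizers are virtually cyclic by Corollary~\ref{cor:cyclic}. Proposition~\ref{prop:straighten} gives Assertion~2.

Assume Assertion~2, and let $H$ act as in Theorem~\ref{thm:Huang}. Standard lines are geodesics, so all local maps of elements of $H$ are quasi-isometries of $\Z$ with uniform constants. Hence the action is tame. By Proposition~\ref{prop:graphs}, the stabilizer $H_\ell$ of a standard line $\ell$ is finitely generated. An orbit map $H_\ell\to\ell$ is Lipschitz, with fibers of bounded size. So $H_\ell$ has linear growth, and is virtually cyclic. Proposition~\ref{prop:straighten} gives Assertion~3.

Finally, Assertion~3 clearly implies Assertion~1.
\end{proof}

\section{Optimality of the integrability conditions}\label{sec:sharp}

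Let $G=G_\Gamma$ and $v\in V\Gamma$. Given a countable group $J$, let $H_J$ be the graph product over $\Gamma$ with vertex group $J$ at $v$, and $\Z$ at all other vertices. The next lemma is a special case of a construction of Gaboriau \cite{Gab}, which was adapted to graph products in \cite{HH22} and quantified in \cite{EH}.

\begin{lemma}\label{lem:product}
Assume that $J$ and $\Z$ have free probability measure-preserving actions on $X_0$ with the same orbits, and that the associated cocycle $c_0:J\times X_0\to\Z$ is $\varphi$-integrable. Then there is a $(\varphi,L^0)$-coupling from $H_J$ to $G$.
\end{lemma}

\begin{proof}
Let $G$ act on $X_0$ through the retraction $G\to\langle v\rangle=\Z$. Let it act diagonally on $X=X_0\times W$, where $W$ is a free probability measure-preserving $G$-space. Let $J$ act on $X$ by $j(x,w)=v^{c_0(j,x)}(x,w)$. This action is free and has the same orbits as $\langle v\rangle$. It commutes with the generators adjacent to $v$, because they fix the coordinate $x$. By Lemma~\ref{lem:normal}, $H_J$ acts freely on $X$ with the same orbits as $G$. The cocycle $H_J\times X\to G$ is $\varphi$-integrable on each vertex group, hence on $H_J$. This orbit equivalence yields a coupling on $G\times X$ with the same cocycle.
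\end{proof}

Both examples below use actions from \cite{DKLMT}. The second is in the spirit of the optimality of Belinskaya's theorem \cite{CJLT}. Spaces of binary sequences carry the uniform product measure, and $\N$ contains $0$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $k\ge2$, and let $\Z$ act on $X_0=\{0,1\}^\N$ by binary addition. Let the $i$-th generator of $\Z^k$ add $1$ to the subsequence of digits whose positions are congruent to $i$ modulo $k$. Off a null set, both actions are free, and two sequences are in the same orbit exactly when they differ in finitely many positions.

Outside a set of measure $2^{-n}$, a generator $e$ of $\Z^k$ changes only the first $kn$ digits, so that $|c_0(e,x)|<2^{kn}$. Hence $\mu\{|c_0(e,\cdot)|>t\}\le2t^{-1/k}$ for $t\ge1$, and
\[\int_{X_0}\varphi(|c_0(e,x)|)\,d\mu(x)\le\varphi(1)+2\int_1^{+\infty}\frac{\varphi'(t)}{t^{1/k}}\,dt\le\varphi(1)+\frac2k\int_1^{+\infty}\frac{\varphi(t)}{t^{1+1/k}}\,dt.\]
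For $k=2$, this is finite when \eqref{eq:test} fails. Choose $v$ in a clique of maximal size, and apply Lemma~\ref{lem:product}. The right-angled Artin group $H_{\Z^2}$ has larger cohomological dimension than $G$. Both groups have finite classifying spaces, so they are not quasi-isometric \cite{Ger}.
\end{proof}

The same computation gives an $(L^p,L^0)$-coupling from $H_{\Z^k}$ to $G$ whenever $k<1/p$, which matches the bound in Corollary~\ref{cor:range}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Let $J=\Z[1/2]$ act on $X_0=\{0,1\}^\Z$ by binary addition, the digit in position $i$ having weight $2^i$. Choose integers $n_1,n_2,\dots$ with $n_1\ge1$, $n_{r+1}\ge n_r+2$ and $2^{-n_r}\varphi(2^{n_r})\le4^{-r}$. Let $\lambda:\Z\to\N$ be the bijection which is increasing on $\N$ and satisfies $\lambda(-r)=n_r$ for $r\ge1$. Let $\Z$ act on $X_0$ by binary addition, the digit in position $i$ now having weight $2^{\lambda(i)}$. Again, off a null set, both actions are free and their orbits consist of the sequences that differ in finitely many positions.

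Let $m=m(x)$ be the least $i\ge0$ with $x_i=0$. Then
\[c_0(1,x)=2^{\lambda(m)}-\sum_{0\le i<m}2^{\lambda(i)}=1+\sum_{r\,:\,n_r<\lambda(m)}2^{n_r}.\]
The condition $n_r<\lambda(m)$ means that $m\ge n_r-r+1$, which has probability $2^{r-1-n_r}$. By subadditivity,
\[\int_{X_0}\varphi(c_0(1,x))\,d\mu(x)\le\varphi(1)+\sum_{r\ge1}2^{r-1-n_r}\varphi(2^{n_r})<+\infty.\]
Adding $2^{-r}$ changes at most $r$ digits in negative positions. On the other digits, it acts either trivially or as the addition of $1$. So $|c_0(2^{-r},\cdot)|\le C_r+c_0(1,\cdot)$ for some constant $C_r$, and $c_0$ is $\varphi$-integrable. Lemma~\ref{lem:product} applies. The group $H_J$ is torsion-free, and it is not finitely generated because it retracts onto $\Z[1/2]$.
\end{proof}

\section{Lack of rigidity in the presence of a center}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. Let $\Gamma$ be the hexagon, with vertex set $\Z/6\Z$, let $A=G_\Gamma$, and let $G=\Z^2\times A$. We may assume that $p\ge1$. Fix a prime $q\equiv1\pmod4$ with $q>9^p$.

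\subsection{A group of isometries of the plane}

Write $q=\varpi_0\varpi_1$, where $\varpi_0,\varpi_1$ are complex conjugate, non-associate primes of $\Z[i]$. Let $M=\Z[i][1/q]$ and $\rho=\varpi_0/\varpi_1$. Then $|\rho|=1$, and $\rho$ is not a root of unity. So
\[B=\{z\mapsto\rho^kz+m\mid k\in\Z,\ m\in M\}\]
is a torsion-free subgroup of the group $\mathsf E$ of orientation-preserving isometries of $\mathbb C$.

For $\epsilon\in\{0,1\}$ and $a\in\Z$, let $M_\epsilon^a\subseteq M$ be the subgroup of elements whose $\varpi_\epsilon$-adic valuation is at least $-a$. Let $T_\epsilon$ be the set of all cosets of these subgroups, a coset of $M_\epsilon^a$ having \emph{height} $a$. Each coset of height $a$ contains $q$ cosets of height $a-1$, its \emph{children}. The group $B$ acts on $T_0$ and $T_1$. Multiplication by $\rho$ lowers heights by $1$ in $T_0$, and raises them by $1$ in $T_1$. Since $\varpi_0$ and $\varpi_1$ are coprime, we have $M_0^a+M_1^b=M$ and $M_0^a\cap M_1^b=\varpi_0^{-a}\varpi_1^{-b}\Z[i]$. Therefore:
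\begin{itemize}
\item[$(*)$] The group $B$ acts transitively on the set of pairs in $T_0\times T_1$ whose heights add up to $n$. The stabilizer of such a pair is the group of translations by a square lattice of covolume $q^{-n}$.
\end{itemize}

\subsection{A system of panels with a cusp}

The complement graph $\Gamma^c$ has nine edges, three at each vertex. Let $\mathcal O$ be the set of its $2^9$ orientations, and let $Y_\infty=T_0\times T_1\times\mathcal O$. The group $B$ acts on $Y_\infty$ through the first two coordinates. For $y\in Y_\infty$, let $\hgt(y)$ be the sum of the heights of these two coordinates. Let $U(y)$ be the set of sources of the orientation given by the third coordinate. Two sources cannot be adjacent in $\Gamma^c$, so $U(y)$ is a clique of $\Gamma$, possibly empty.

Let $s$ be a vertex of $\Gamma$, of parity $\epsilon$. Fix $x\in T_\epsilon$, a point of $T_{1-\epsilon}$, and an orientation of the six edges of $\Gamma^c$ that do not contain $s$. These data define a \emph{full $s$-panel}, made of the following $q+7$ points that extend the last two data:
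\begin{itemize}
\item seven \emph{upper} points, whose $T_\epsilon$-coordinate is $x$ and for which $s$ is not a source;
\item $q$ \emph{lower} points, whose $T_\epsilon$-coordinate is a child of $x$ and for which $s$ is a source.
\end{itemize}
The full $s$-panels form a $B$-invariant partition of $Y_\infty$.

Let $s,t$ be adjacent in $\Gamma$. They have opposite parities, and no edge of $\Gamma^c$ contains both. So full $s$-panels and full $t$-panels involve disjoint sets of coordinates. Each class of the equivalence relation they generate is thus the product of a full $s$-panel and a full $t$-panel. We call it an \emph{$\{s,t\}$-block}, and its \emph{base} is the least height of its points. The base of the $\{s,t\}$-block through $y$ is
\begin{equation}\label{eq:base}
\hgt(y)-|\{s,t\}\setminus U(y)|.
\end{equation}

We now cut off the negative heights. Let $Y=\{y\in Y_\infty\mid\hgt(y)\ge0\}$. A full panel is \emph{retained} if it lies in some block of non-negative base. The \emph{$s$-panels} of $Y$ are the retained full $s$-panels, together with the singletons of $Y$ that lie in none of them. By \eqref{eq:base}, all full panels through a point of height at least $2$ are retained.

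\begin{lemma}\label{lem:cap}
Let $s,t$ be adjacent. Each class of the equivalence relation on $Y$ generated by the $s$-panels and the $t$-panels is a product $P\times P'$, whose rows are $s$-panels and whose columns are $t$-panels. It is either a block of non-negative base, or a single row, or a single column.
\end{lemma}

\begin{proof}
In a block of non-negative base, all panels are retained. So it is enough to prove that an $\{s,t\}$-block of negative base cannot contain both a retained $s$-panel and a retained $t$-panel. Suppose that it does, and let $y$ be their common point. Let $s',s,t,t'$ be consecutive vertices of $\Gamma$. The $\{s',s\}$-block and the $\{t,t'\}$-block through $y$ must have non-negative bases, while the $\{s,t\}$-block does not. By \eqref{eq:base}, this forces $s'\in U(y)$ and $t'\in U(y)$. But $s'$ and $t'$ are opposite vertices of the hexagon, and $U(y)$ is a clique.
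\end{proof}

\subsection{The group $H$}

Let $\calg$ be the groupoid with object set $Y$ and the following presentation, in which arrows are composed from left to right. There is a generator $[y,y']_s^k$ from $y$ to $y'$ whenever $y,y'$ are in the same $s$-panel and $k\in\Z$. The relations are
\begin{align}
[y,y']_s^k\,[y',y'']_s^l&=[y,y'']_s^{k+l},\label{eq:rel1}\\
[(u,v),(u',v)]_s^k\,[(u',v),(u',v')]_t^l&=[(u,v),(u,v')]_t^l\,[(u,v'),(u',v')]_s^k.\label{eq:rel2}
\end{align}
In \eqref{eq:rel2}, the vertices $s,t$ are adjacent, and $(u,v),(u',v')$ are points of a class $P\times P'$ as in Lemma~\ref{lem:cap}. The group $B$ acts on $\calg$ by automorphisms.

Let $W$ be the space of all ways to linearly order the children of each element of $T_0\sqcup T_1$. Its uniform product measure is $B$-invariant. For each $s$, fix once and for all an order on the seven orientations of the edges of $\Gamma^c$ at $s$ for which $s$ is not a source. Each $w\in W$ then orders every panel, with lower points before upper points. Let $ys$ be the cyclic successor of $y$ in its $s$-panel. In a class $P\times P'$, all rows are ordered in the same way, and so are all columns. So this defines a right action of $A$ on $Y$, which depends on $w$.

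Let $e_s^w(y)=[y,ys]_s^k$, where $k=1$ if $y$ is last in its $s$-panel, and $k=0$ otherwise. On an $s$-panel $P$, the relations \eqref{eq:rel1} define the groupoid $P\times P\times\Z$. This is the fundamental groupoid of a circle with vertex set $P$, and it is freely generated by the arrows $e_s^w(y)$ with $y\in P$. The relations \eqref{eq:rel2} follow from their instances between these generators. So for every $w$, the groupoid $\calg$ is isomorphic to the groupoid of the corresponding action of $A$ on $Y$.

We now choose a base point. Orienting the two triangles of $\Gamma^c$ cyclically shows that there are points with $U(y)=\emptyset$ at every height. A point of height at least $2$ is an upper point of some panel, so it is connected in $\calg$ to a point of height $1$. By $(*)$, there are finitely many $B$-orbits of the latter. We can therefore fix $y_0$ of height $1$ that is connected to points with $U(y)=\emptyset$ of arbitrarily large height.

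Let $\calc$ be the set of arrows starting at $y_0$, and let $\delta_0\in\calc$ be the identity arrow. For $\delta\in\calc$ ending at $y$, we set $\hgt(\delta)=\hgt(y)$ and $U(\delta)=U(y)$. For every $w\in W$, the formula $\delta*_ws=\delta\,e_s^w(y)$ defines a simply transitive right action of $A$ on $\calc$. This identifies $\calc$ with the set of chambers of $A$. The standard line of type $s$ through $\delta$ is the set of all arrows $\delta[y,y']_s^k$. In particular, standard lines and standard flats do not depend on $w$. Define
\[H=\{(b,\gamma)\in B\times\calc\mid\gamma\text{ ends at }by_0\},\qquad(b,\gamma)(b',\gamma')=(bb',\gamma\,b(\gamma')).\]
Let $\beta:H\to B$ be the projection, and let $H$ act on $\calc$ by $(b,\gamma)\delta=\gamma\,b(\delta)$. The following properties are immediate from the definitions and $(*)$.
\begin{enumerate}
\item[(a)] The kernel of $\beta$ is the isotropy group of $\calg$ at $y_0$. It embeds in $A$ and acts freely on $\calc$. As $A$ and $B$ are torsion-free, so is $H$.
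\item[(b)] We have $h(\delta*_wa)=(h\delta)*_{\beta(h)w}a$ for all $h\in H$ and $a\in A$.
\item[(c)] Two arrows of $\calc$ are in the same $H$-orbit if and only if their endpoints are in the same $B$-orbit. So $H$ preserves heights, and has at most $2^9$ orbits at each height.
\item[(d)] If $\delta$ has height $n$, then $\beta$ maps the stabilizer $H_\delta$ isomorphically onto the group of translations by a square lattice of covolume $q^{-n}$.
\end{enumerate}

\subsection{Finite generation}

We turn $\calc$ into an $H$-invariant graph of bounded degree. Let $\delta$ end at $y$. We join $\delta$ to $\delta[y,y]_s^1$ by a \emph{horizontal} edge of type $s$. If $y$ is an upper point and $y'$ a lower point of a retained $s$-panel, we join $\delta$ to its \emph{lower neighbor} $\delta[y,y']_s^0$ by a \emph{vertical} edge of type $s$. For every $w$, the arrows $\delta$ and $\delta*_ws$ are at distance at most $2$, and every edge joins some $\delta$ to $\delta*_ws^k$ with $|k|\le q+7$. In particular, $\calc$ is connected.

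A \emph{square} is a $4$-cycle of $\calc$ given by a relation \eqref{eq:rel2}. Let $\calc_n$ be the full subgraph on the vertices of height at most $n$.

\begin{lemma}\label{lem:push}
Let $n\ge2$. Every path in $\calc_n$ with endpoints in $\calc_{n-1}$ can be turned into a path in $\calc_{n-1}$ with the same endpoints, and at most $9$ times as long. This can be done by pushing it across squares contained in $\calc_n$, and inserting or deleting backtracks.
\end{lemma}

\begin{proof}
Consider a horizontal edge of type $s$ at a vertex $\delta$ of height $n$. The two neighbors of $s$ in $\Gamma$ are not adjacent, so one of them, say $t$, is not in $U(\delta)$. The $\{s,t\}$-block through the endpoint of $\delta$ has non-negative base. So we can push the edge across a square. It is replaced by a vertical edge of type $t$, a horizontal edge at height $n-1$, and another vertical edge.

After doing this for all such edges, each visit of the path to height $n$ has the form $\delta',\delta,\delta''$, where $\delta'$ and $\delta''$ are lower neighbors of $\delta$. Their types lie in $\Gamma\setminus U(\delta)$. This is a connected graph with at least four vertices and diameter at most $4$. So the two types are joined in it by a walk $s_0,\dots,s_r$ with $1\le r\le4$. Choose a lower neighbor $\delta_i$ of $\delta$ of type $s_i$ for each $i$, the first being $\delta'$ and the last $\delta''$. The $\{s_i,s_{i+1}\}$-block through the endpoint of $\delta$ has base $n-2\ge0$. So $\delta_i,\delta,\delta_{i+1}$ are three corners of a square, whose fourth corner has height $n-2$. Pushing across these squares replaces the two edges $\delta',\delta,\delta''$ by at most $8$ edges of $\calc_{n-1}$.

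Altogether, each original edge accounts for at most $4+1+4$ edges.
\end{proof}

It follows that $\calc_1$ is connected. By (c), we can fix a finite set $F\ni\delta_0$ of representatives of the $H$-orbits of vertices of $\calc_1$.

\begin{lemma}\label{lem:length}
The group $H$ is finitely generated. There is a constant $\kappa$ such that, if $n\ge1$ and $\delta_0$ is joined to $h\delta_0$ by a path of length $l$ in $\calc_n$, then
\[|h|_H\le\kappa\big(9^nl+|\beta(h)(0)|+1\big).\]
\end{lemma}

\begin{proof}
Choose a finite set $S_0\subseteq H$ such that $S_0F$ contains every neighbor in $\calc_1$ of every vertex of $F$. By Lemma~\ref{lem:push}, $\delta_0$ is joined to $h\delta_0$ by a path of length $l'\le9^nl$ in $\calc_1$. Following this path, we find a product $h'$ of $l'$ elements of $S_0$ such that $h\delta_0\in h'F$. Thus $h'^{-1}h\in H_{\delta_0}$. By (d), $H$ is generated by $S_0$ and two generators of $H_{\delta_0}$.

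Since $\beta$ takes values in isometries, $|\beta(h')(0)|\le\kappa_0l'$ with $\kappa_0=\max_{s\in S_0}|\beta(s)(0)|$. So $\beta(h'^{-1}h)$ is a translation of length at most $|\beta(h)(0)|+\kappa_0l'$ in a fixed lattice. The estimate follows.
\end{proof}

\subsection{The coupling}

\begin{prop}\label{prop:coupling}
There is an $(L^\infty,L^p)$-coupling from $H$ to $G$.
\end{prop}

\begin{proof}
Equip $\Omega=\mathsf E\times\calc\times W$ with the product of the Haar measure of the unimodular group $\mathsf E$, the counting measure, and the measure of $W$. We normalize the Haar measure so that $e\mapsto e(0)$ sends it to the Lebesgue measure. View $\Z^2$ as the group of translations by $\Z[i]$. For $h\in H$ and $(t,a)\in\Z^2\times A$, set
\[h(e,\delta,w)=(\beta(h)e,\,h\delta,\,\beta(h)w),\qquad(t,a)(e,\delta,w)=(et^{-1},\,\delta*_wa^{-1},\,w).\]
These actions preserve the measure. They are free by (a), and they commute by (b).

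Let $\mathsf D\subseteq\mathsf E$ be a relatively compact fundamental domain for right multiplication by $\Z^2$. Then $X_G=\mathsf D\times\{\delta_0\}\times W$ is a fundamental domain for $G$. For fixed $h$, the set $\beta(h)\mathsf D$ is relatively compact, and $h\delta_0=\delta_0*_wa$ with $|a|$ bounded independently of $w$. So the cocycle towards $G$ is bounded.

Every vertex of height at least $2$ has a lower neighbor. We can therefore choose a set $\mathcal F$ of representatives of the $H$-orbits of vertices of $\calc$, and a constant $\kappa_1$, such that every $\delta\in\mathcal F$ of height $n$ is joined to $\delta_0$ by a path of length at most $n+\kappa_1$ in $\calc_{\max(n,1)}$. For such a $\delta$, let $\mathsf D_\delta$ be the set of $e\in\mathsf E$ for which $e(0)$ lies in a fundamental square of the lattice $\beta(H_\delta)$ with a corner at $0$. By (d), this set has measure $q^{-n}$, and $|e(0)|\le\sqrt2$ on it. The set
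\[X_H=\bigsqcup_{\delta\in\mathcal F}\mathsf D_\delta\times\{\delta\}\times W\]
is a fundamental domain for $H$. By (c), its part at height $n$ has measure at most $2^9q^{-n}$. So $X_H$ has finite measure.

Let $(e,\delta,w)\in X_H$, with $\delta$ of height $n$. Let $(e',\delta',w)$ be its image under a standard generator of $G$ or its inverse, and let $h\in H$ send this image back to $X_H$. We have $|e'(0)|\le3$ and $|\beta(h)e'(0)|\le\sqrt2$, so $|\beta(h)(0)|\le5$. The vertices $\delta$ and $\delta'$ are at distance at most $2$, and $h\delta'\in\mathcal F$. Going from $\delta_0$ to $h\delta'$, then to $h\delta$, then to $h\delta_0$ gives a path of length at most $2n+2\kappa_1+4$ in $\calc_{n+2}$. By Lemma~\ref{lem:length}, $|h|_H\le\kappa_2(n+1)9^n$ for some constant $\kappa_2$. Since $q>9^p$, the series $\sum_n q^{-n}(n+1)^p9^{np}$ converges. So the cocycle towards $H$ is $L^p$.
\end{proof}

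\subsection{Conclusion}

\begin{prop}\label{prop:notfp}
The group $H$ is not finitely presented.
\end{prop}

\begin{proof}
Let $\B$ be the right-angled building of $A$, with chamber set $\calc$. It is a contractible $2$-complex on which $H$ acts. Its $2$-cells are indexed by the pairs $(\delta,\Phi)$, where $\Phi$ is a $2$-dimensional standard flat containing the chamber $\delta$. Give such a cell the height of $\delta$.

Send each edge of $\calc$ to the path of length $2$ in $\B$ that passes through the standard line containing it. The image of any $1$-cycle of $\calc$ then bounds a unique $2$-chain of $\B$, which we call its \emph{filling}. Filling is linear and $H$-equivariant. The filling of a square contained in a flat $\Phi$ consists of the four cells $(\delta,\Phi)$ at its corners, with coefficients $\pm1$.

By our choice of $y_0$, there are arbitrarily large $n$ for which some $\delta\in\calc$ has height $n+1$ and $U(\delta)=\emptyset$. Choose one lower neighbor of $\delta$ of each of the six types. Together with $\delta$, consecutive ones span six squares, which lie in six distinct flats. Orient them so that the edges at $\delta$ cancel. Their sum is a closed path $\gamma$ in $\calc_n$, whose filling contains cells of height $n+1$.

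Join $\gamma$ to $\calc_1$ by a descending path, and apply Lemma~\ref{lem:push} repeatedly. We obtain a cycle in $\calc_1$ that differs from $\gamma$ by a sum of squares contained in $\calc_n$. Its filling still contains cells of height $n+1$. Since $H$ preserves heights, it follows that $H_1(\calc_1;\Z)$ is not finitely generated as a $\Z H$-module.

As $\calc_1$ is connected, its cellular chains give an exact sequence of $\Z H$-modules
\[0\to H_1(\calc_1;\Z)\to C_1(\calc_1)\to C_0(\calc_1)\to\Z\to0.\]
The module $C_1(\calc_1)$ is finitely generated. The module $C_0(\calc_1)$ is finitely presented, by (c) and (d). If $H$ were finitely presented, then $\Z$ would be of type $\mathrm{FP}_2$. The kernel of $C_0(\calc_1)\to\Z$ would then be finitely presented \cite[Proposition~1.4]{Bie}, and $H_1(\calc_1;\Z)$ would be finitely generated. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
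The group $H$ is torsion-free by (a) and finitely generated by Lemma~\ref{lem:length}. It has the required coupling by Proposition~\ref{prop:coupling}, and it is not finitely presented by Proposition~\ref{prop:notfp}. Finite presentability is invariant under quasi-isometry, so $H$ is not quasi-isometric to any right-angled Artin group.
\end{proof}

\end{document}
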